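\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Tur\'an number of the triangle in 2-planar and 3-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn with at most $k$ crossings on each edge. Let $ex_k(n,C_3)$ be the largest number of edges in a triangle-free $k$-planar graph on $n$ vertices. Bekos et al.\ (2025) found its leading term for $k=1$. For $k=2$ and $k=3$ they obtained the upper bounds $4n$ and $5.12n$, while the densest known examples have $3.5n-O(1)$ and $4n-O(1)$ edges. We close both gaps by proving $ex_2(n,C_3)\le \frac72n-7$ and $ex_3(n,C_3)\le 4n-8$. These bounds were known for bipartite graphs. Our proofs also cover branching drawings of multigraphs, for which both bounds are attained for infinitely many $n$.
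\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Tur\'an number, $k$-planar graph, Triangle-free graph}

\section{Introduction and Main Results}

Graphs are finite and simple; a multigraph may have parallel edges but has no loops. We write $e(G)$ for the number of edges of $G$ and $C_\ell$ for the cycle of length $\ell$. In a drawing, the edges are simple curves containing no vertices other than their ends. They have finitely many common interior points, each a proper crossing of exactly two edges. A drawing is \emph{$k$-plane} if every edge has at most $k$ crossings, and a graph with such a drawing is \emph{$k$-planar}.

Let $ex_k(n,H)$ be the largest number of edges in an $n$-vertex $k$-planar graph with no subgraph isomorphic to $H$. For $k=0$ this is the planar Tur\'an number, for which sharp bounds were given by Dowden \cite{Dow} when $H$ is $C_4$ or $C_5$, and by Ghosh et al.\ \cite{Gho} when $H=C_6$. If no subgraph is forbidden, then $1$-, $2$- and $3$-planar graphs have at most $4n-8$, $5n-10$ and $5.5n-11$ edges \cite{PT97,PRTT}. For bipartite graphs the corresponding bounds are $3n-8$ (Karpov \cite{Kar}), $\frac72n-7$ (Angelini et al.\ \cite{ABKPU}) and $4n-8$ (B\"ungener and Pfister \cite{BP}).

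Less is known when only the triangle is forbidden. Euler's formula gives $ex_0(n,C_3)=2n-4$. Bekos et al.\ \cite{Bek} proved $ex_1(n,C_3)\le 3n-6$, and Zhang, Huang and Dong \cite{ZHD} sharpened this to $3n-8$ for $n\ge4$. For the next two values of $k$, the bounds in \cite{Bek} are, up to additive constants,
\[
3.5n\le ex_2(n,C_3)\le 4n\qquad\text{and}\qquad 4n\le ex_3(n,C_3)\le 5.12n,
\]
where the lower bounds come from the bipartite graphs of \cite{ABKPU}. This left the following problem open.

\begin{problem}\label{prob}
Determine the leading terms of $ex_2(n,C_3)$ and $ex_3(n,C_3)$.
\end{problem}

We solve Problem \ref{prob} by showing that the lower bound is correct in both cases. Following Pach and T\'oth \cite{PT20}, call a drawing of a multigraph \emph{branching} if any two edges cross at most once, edges with a common end do not cross, and both regions bounded by any two parallel edges contain a vertex in their interior. Our main results are the next two theorems.

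\begin{theorem}\label{three}
Let $G$ be a connected triangle-free multigraph on $n\ge3$ vertices with a branching $3$-plane drawing. Then
\[e(G)\le 4n-8.\]
\end{theorem}

\begin{theorem}\label{two}
Let $G$ be a connected triangle-free multigraph on $n\ge3$ vertices with a branching $2$-plane drawing. Then
\[e(G)\le \frac72n-7.\]
\end{theorem}

The plan of the proofs is as follows. We cut the face boundaries of the drawing into pieces and give each piece a weight. By Lemma \ref{weights}, it is enough to show that the total weight is nonnegative. For Theorem \ref{three} we do this by discharging. Lemmas \ref{arcs} and \ref{deficient} show that only two kinds of pieces can be negative after a first round, and two more rules deal with these. For Theorem \ref{two} we add up the weights over blocks of crossing edges.

The weights are derived from the face charges of Ackerman and Tardos \cite{AT}; see also the density formula \cite{KKKRSU}. Moving charge along a row of quadrilaterals is a technique used in \cite{AT,Ack}, and the bipartite theorem of \cite{BP} is also proved by discharging. Counting block by block follows the treatment of triangular blocks in \cite{Gho}.

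\begin{corollary}\label{graphs}
For $n\ge 3$ we have $ex_2(n,C_3)\le\frac72n-7$ and $ex_3(n,C_3)\le 4n-8$.
\end{corollary}
\begin{proof}
Joining components by bridges keeps a graph triangle-free and $k$-planar, so we may assume that the graph is connected. By \cite[Lemma 1.1]{PRTT}, if $k\le3$ and a $k$-plane drawing of a graph has the fewest crossings among its $k$-plane drawings, then any two edges have at most one common point, ends included. Such a drawing is branching.
\end{proof}

As in \cite{Bek}, density bounds give a bound on the crossing number.

\begin{corollary}
Every triangle-free graph $G$ on $n\ge4$ vertices has crossing number at least $4e(G)-\frac{25}{2}(n-2)$.
\end{corollary}
\begin{proof}
In any drawing of $G$, repeatedly delete an edge with the most crossings. While more than $ex_k(n,C_3)$ edges remain, the deleted edge has at least $k+1$ crossings. So the number of crossings is at least $\sum_{k=0}^3\bigl(e(G)-ex_k(n,C_3)\bigr)\ge 4e(G)-(2+3+\frac72+4)(n-2)$.
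\end{proof}

Theorems \ref{three} and \ref{two} are sharp.

\begin{theorem}\label{constr}
\emph{(1)} For every $n\ge4$ there is a bipartite $3$-planar graph with $n$ vertices and $4n-16$ edges.

\emph{(2)} Equality is attained in Theorem \ref{three} for every $n\ge8$ with $n\equiv2\pmod 6$, and in Theorem \ref{two} for every $n\ge6$ with $n\equiv2\pmod4$.
\end{theorem}

There are also infinitely many bipartite $2$-planar graphs with $\frac72n-12$ edges \cite{ABKPU}. Thus only the additive constants in Corollary \ref{graphs} remain undetermined.

\section{Proof of Theorem \ref{constr}: Extremal Constructions}

(1) Graphs with $4n-O(1)$ edges are given in \cite{ABKPU}. To get an explicit constant, we stack copies of the two-layer pattern of \cite{ADFS}. Write $n=4t+r$ with $0\le r\le3$. On the cylinder $(\mathbb R/4\mathbb Z)\times[1,t]$ take the integer points as vertices. For $j<t$ and $d\in\{0,1,2,3\}$, join $(i,j)$ to $(i+d,j+1)$ by the curve $(i+dh,j+h)$, $0\le h\le 1$.

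An edge with parameter $d$ crosses one edge with parameter $d'\ne d$ for each $h\in(0,1)$ such that $(d-d')h$ is an integer, and it has no other crossings. So it is crossed at $h=\frac13,\frac12,\frac23$ if $d\in\{0,3\}$, and only at $h=\frac12$ if $d\in\{1,2\}$. Close the cylinder with two discs. Put the remaining $r$ vertices into the discs in general position, at most two in each, and join each of them by straight segments to the four vertices on the boundary of its disc. The graph is bipartite and $3$-planar, and it has $16(t-1)+4r=4n-16$ edges.

(2) Let $s\ge2$ be even. Draw $s$ internally disjoint paths between two red vertices $p$ and $q$, without crossings.

For Theorem \ref{three}, let the inner vertices of the paths, listed from $p$, have the colours (red, blue, blue) and (blue, blue, red) on alternate paths. Each of the $s$ faces is bounded by a cycle $u_0u_1\dots u_7$ whose red vertices are $u_0,u_1,u_4,u_5$. Draw in it the eight chords $u_iu_{i+2}$ and the chords $u_0u_3,u_4u_7$, as in a generic convex octagon. Each chord has at most three crossings. Delete the monochromatic edges of the paths. We get a bipartite multigraph with $n=3s+2$ vertices and $2s+10s=4n-8$ edges.

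For Theorem \ref{two}, use the colours (red, blue) and (blue, blue) on alternate paths. Each face is bounded by a cycle $u_0\dots u_5$ whose red vertices are $u_0,u_1,u_3$. Draw the chords $u_0u_2$, $u_0u_4$, $u_1u_4$, $u_1u_5$, $u_3u_5$, each of which has two crossings. After deleting the monochromatic edges we have $n=2s+2$ vertices and $2s+5s=\frac72n-7$ edges.

In both drawings, a pair of parallel edges consists of a chord of some face and an edge outside that face. The chord has a vertex of the face on each side, so the drawings are branching. \qed

\section{Definitions and Preliminaries}

From now on, fix a branching $3$-plane drawing of a connected triangle-free multigraph $G$ on $n\ge3$ vertices. We use the absence of triangles in one form only: \emph{two vertices with a common neighbour are not adjacent}.

The crossings cut the edges into \emph{segments}. A segment is \emph{inner} if both its ends are crossings, and \emph{outer} if exactly one is. Regarding the crossings as nodes turns the drawing into a connected plane multigraph, whose faces we call the faces of the drawing. The word ``vertex'' always means a vertex of $G$. Each crossing has four \emph{angles}, and an angle is \emph{mixed} if it lies between an inner and an outer segment.

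\begin{definition}
An \textbf{$\ell$-cell} is a face whose boundary walk has length $\ell$ and visits no vertex. Cut the boundary walk of every other face at each visit to a vertex. A resulting part that makes $b\ge1$ visits to crossings is a \textbf{$b$-arc}. An arc is \textbf{closed} if it is the whole boundary walk of its face, and \textbf{open} otherwise. Cells and arcs are called \textbf{pieces}.
\end{definition}

Each angle belongs to exactly one piece. Since the drawing is branching, every cell has $\ell\ge3$ and every $1$-arc is open.

\begin{definition}
An \textbf{ear} is a $1$-arc. It is \textbf{free} if its two ends are not adjacent in $G$. Its \textbf{neighbours} are the pieces containing the two angles next to its own. A \textbf{spike} is a closed $2$-arc, and its vertex is its \textbf{apex}. A \textbf{kite} is a closed $3$-arc. A kite is \textbf{weak} if all four segments at its middle crossing are inner.
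\end{definition}

The number of mixed angles at a crossing is even, so a crossing with an ear has at most two of them.

\begin{definition}
Each of the two sides of an inner segment $xy$ belongs to a piece, and is called a \textbf{door} of that piece. The piece to which the other side belongs is \textbf{behind} the door. Consider the two edges that cross the edge containing $xy$ at $x$ and at $y$. The \textbf{rails} of the door are the parts of these two edges that leave $x$ and $y$ along the piece behind the door and continue to the ends of the edges. The starting points $x,y$ are not included in the rails. A rail is \textbf{bare} if it contains no crossing, and \textbf{crossed} otherwise.
\end{definition}

If a door has a bare rail, then the piece behind it is an arc. If both rails are bare, this piece is a $2$-arc.

\begin{definition}
If a $4$-cell is behind a door $D$, pass to the opposite door of that $4$-cell, and repeat. Each step moves to the next crossing on both rails of $D$, so we eventually reach a door $D'$ of a piece that is not a $4$-cell. We say that $D$ \textbf{leads to} $D'$, and also to the piece of $D'$. This includes the case in which no $4$-cell is passed.
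\end{definition}

For doors of pieces other than $4$-cells, this relation is symmetric. If $D$ leads to a spike, then both rails of $D$ end at its apex.

\begin{definition}\label{notation}
The crossings of an $\ell$-cell $P$ are denoted by $x_0,\dots,x_{\ell-1}$ in cyclic order, with indices modulo $\ell$. The door of $P$ on $x_{i-1}x_i$ is $D_i$, and the edge containing it is $e_i$. The rails of $D_i$ are $r_i^-$, which starts at $x_{i-1}$ and lies on $e_{i-1}$, and $r_i^+$, which starts at $x_i$ and lies on $e_{i+1}$. The door $D_i$ is \textbf{active} if it leads to a spike, whose apex is then denoted by $v_i$. An active door is \textbf{short} if no $4$-cell is passed on the way, and \textbf{long} if exactly one is passed.
\end{definition}

See Figure \ref{fig}. We may rotate or reflect the labelling of a cell. All counts below are counts of doors and angles, so they remain valid when a boundary walk visits a point more than once.

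\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (-1,0)--(1,0)--(0.6,1.2)--(-0.6,1.2)--cycle;
\draw (0,3)--(1.5,-1.5) node[below right]{$e_1$};
\draw (0,3)--(-1.5,-1.5) node[below]{$e_{-1}$};
\draw (3.6,0)--(-3.2,0) node[left]{$e_0$};
\draw (3.6,0)--(0.6,-1.5) node[below]{$e_2$};
\draw (-2,1.2)--(2,1.2) node[right]{$c$};
\draw (-2.6,-0.4)--(-2.6,0.4);
\fill (0,3) circle(2pt) node[above]{$v_0$};
\fill (3.6,0) circle(2pt) node[right]{$v_1$};
\node at (0,-0.25){$D_0$};
\node at (-0.2,-1){$P$};
\node at (0,0.6){$R$};
\node at (1.8,0.6){$C$};
\node at (-1.7,0.6){$C'$};
\node at (1.35,-0.22){$x_0$};
\node at (-1.5,-0.22){$x_{-1}$};
\node at (0.78,1.42){$z$};
\node at (-0.8,1.46){$z'$};
\end{tikzpicture}
\caption{\label{fig}A cell $P$ with a long door $D_0$, a short door $D_1$ and a crossed rail $r_{-1}^+$.}
\end{figure}

\section{Lemmas for proving Theorem \ref{three}}

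\begin{lemma}\label{weights}
Let $0<\alpha\le\frac23$. Give weight $\ell-4$ to each $\ell$-cell, $b-2-\alpha$ to each closed $b$-arc, $1-\alpha$ to each free ear, and $b-2\alpha$ to every other open $b$-arc. If the total weight is nonnegative, then $e(G)\le 2(n-2)/\alpha$.
\end{lemma}
\begin{proof}
Let there be $X$ crossings. Suppose that the boundary walk of a face $F$ makes $b_F$ visits to crossings and $t_F$ visits to vertices. Then $\sum b_F=4X$ and $\sum t_F=2e(G)$. By Euler's formula there are $2+e(G)+X-n$ faces. Hence
\[
\sum_F\bigl(b_F+(2-\alpha)t_F-4\bigr)=4(n-2)-2\alpha e(G).
\]
It suffices to show that the term of each face $F$ is at least the total weight of its pieces. Equality holds if $t_F\le1$. If $t_F\ge3$, the term is at least $b_F$, which is enough. Let $t_F=2$, so that the term is $b_F-2\alpha$. If $F$ has two arcs, use the fact that an open $b$-arc has weight at most $b-\alpha$. If $F$ has one arc, then an edge joins its ends, so its weight is $b_F-2\alpha$. Finally, $F$ has at least one arc, since $G$ is connected, $n\ge3$, and two parallel edges do not bound a face.
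\end{proof}

\begin{lemma}\label{spikes}
The door of a spike leads neither to a spike nor to a $3$-cell.
\end{lemma}
\begin{proof}
The two edges containing its rails have the apex as a common end. If the door led to a $3$-cell, these edges would cross. If it led to a spike, they would be parallel and would bound a region with no vertex inside.
\end{proof}

\begin{lemma}\label{cells}
Every cell $P$ has the following properties.

$(1)$ The rails $r_{i-1}^+$ and $r_{i+1}^-$ contain at most one crossing in total. Hence every active door is short or long, an active door with a bare rail is short, and $D_{i-1},D_{i+1}$ are not both long.

$(2)$ If $D_{i-1}$ and $D_{i+1}$ are active, then $e_i$ joins $v_{i-1}$ and $v_{i+1}$. If $D_i$ is also active, then $v_i$ is adjacent to at most one of $v_{i-1},v_{i+1}$.

$(3)$ If $P$ is a $5$-cell and $D_i,D_{i+1},D_{i+3}$ are active, then $v_i$ and $v_{i+1}$ are not adjacent.

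$(4)$ A $6$-cell has at most four active doors.
\end{lemma}
\begin{proof}
The edge $e_i$ consists of $r_{i-1}^+$, the segment $x_{i-1}x_i$, and $r_{i+1}^-$. This gives (1) and (2). In (3), the vertex $v_{i+3}$ is a common neighbour of $v_i$ and $v_{i+1}$ by (2). In a $6$-cell, if $D_i,D_{i+2},D_{i+4}$ were all active, their apexes would form a triangle.
\end{proof}

We now take $\alpha=\frac12$ and let the \emph{charge} of a piece be twice its weight:
\[
\begin{array}{c|c|c|c}
\ell\text{-cell}&\text{closed $b$-arc}&\text{free ear}&\text{other open $b$-arc}\\\hline
2\ell-8&2b-5&1&2b-2
\end{array}
\]
The only negative pieces are the spikes, with charge $-1$, and the $3$-cells, with charge $-2$. The \emph{first round} of discharging consists of four rules.

\begin{itemize}
\item[(R1)] For each of its doors that leads to a spike, a piece other than a $4$-cell sends $1$ to that spike.
\item[(R2)] Let $C$ be an arc other than a spike, and let $D$ be a door of $C$ with a cell behind it. If $C$ is open, it sends this cell $1$ when $D$ leads to a spike, and $2$ otherwise. If $C$ is closed and $D$ does not lead to a spike, it sends this cell $\frac12$ when $C$ is a weak kite, and $1$ otherwise.
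\item[(R3)] Consider a free ear at a crossing $x$. If both its neighbours are spikes, it sends $1$ to the piece opposite to it at $x$, unless that piece is a $4$-cell. In that event the ear is called \emph{special} and keeps its charge. If its neighbours are not both spikes, it divides its charge equally among the mixed angles at $x$ that belong to kites, if there are any. The shares go to these kites.
\item[(R4)] If a $4$-cell is behind a long door of an $\ell$-cell $P$ with $\ell\ge5$, it passes to $P$ everything that it received by (R2).
\end{itemize}

Rule (R4) is unambiguous: a $4$-cell behind two such doors is surrounded by cells and spikes, so it receives nothing.

\begin{lemma}\label{arcs}
After the first round, every arc has nonnegative charge.
\end{lemma}
\begin{proof}
By Lemma \ref{spikes}, a spike receives $1$ and sends nothing. An ear sends at most its own charge. A $b$-arc has $b-1$ doors. It sends at most $2$ per door if it is open, and at most $1$ per door if it is closed. This settles the open arcs and the closed arcs with $b\ge4$.

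Let $Q$ be a kite with boundary walk $v\,y_1\,x\,y_2\,v$. It starts with charge $1$. Let $B_i$ be its door on $y_ix$, and let $s_i$ be the rail of $B_i$ starting at $x$. If $B_i$ leads to a spike, call its apex $u_i$. Then $s_i$ ends at $u_i$, and the other rail of $B_i$ lies on an edge $vu_i$. If $s_i$ is bare, then $Q$ sends nothing for $B_i$ unless a spike is behind $B_i$.

The edge containing $s_1$ also passes through $x$ and $y_2$. So if $s_1$ is crossed, this edge continues from $y_2$ by an outer segment to one of its ends, say $w$. In that case there is an ear $E$ at $y_2$ with ends $v$ and $w$, and $Q$ is a neighbour of $E$.

\textbf{Case 1:} $s_1$ and $s_2$ are bare.

We are done unless spikes are behind both doors. Then the piece opposite to $Q$ at $x$ is an ear with ends $u_1,u_2$, and its neighbours are the two spikes. It is free because $v$ is adjacent to both ends. So $Q$ sends $2$ and receives $1$ by (R3).

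\textbf{Case 2:} exactly one of the two rails is crossed, say $s_1$.

We are done unless a spike is behind $B_2$. Then, next to $E$, there is a second ear at $y_2$, with ends $u_2$ and $w$. Since $vu_2$ is an edge, one of these two ears is free. Its neighbours are not both spikes, and the mixed angles at $y_2$ belong to $Q$ and to the spike. So $Q$ sends at most $2$ and receives $1$ by (R3).

\textbf{Case 3:} $s_1$ and $s_2$ are crossed.

Now $Q$ is weak, so it sends at most $\frac12$ for a door that does not lead to a spike. If $B_1$ leads to a spike, then $u_1$ is a common neighbour of $v$ and $w$. Hence $E$ is free, and it gives at least $\frac12$ to the mixed angle of $Q$ at $y_2$. In the same way, $Q$ receives at least $\frac12$ at $y_1$ if $B_2$ leads to a spike. Thus each door costs $Q$ at most $\frac12$ in total.
\end{proof}

Each of the two spikes next to a special ear has one door. We say that the ear \emph{serves} the two doors to which these lead.

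\begin{lemma}\label{gains}
Let $P$ be an $\ell$-cell with $\ell\ne4$.

$(1)$ Suppose that $D_i$ is inactive and has an arc behind it. Then $P$ receives at least $\frac12$ through $D_i$ by \emph{(R2)}. It receives at least $1$ if each of $x_{i-1},x_i$ is the starting point of a bare rail of some door of $P$. It receives $2$ if both rails of $D_i$ are bare.

$(2)$ If $D_i,D_{i+1}$ are short and $v_i,v_{i+1}$ are not adjacent, then $P$ receives $1$ at $x_i$ by \emph{(R3)}.

$(3)$ Suppose that $D_i$ is long, $D_{i+1}$ is short, $v_i,v_{i+1}$ are not adjacent, and $r_{i-1}^+$ is crossed. Then $P$ receives at least $1$ by \emph{(R4)}, or the piece opposite to $P$ at $x_i$ is a spike and is a neighbour of a special ear that serves $D_i$.
\end{lemma}
\begin{proof}
(1) The arc is not a spike, and its door leads to $P$. If the arc is a weak kite, its middle crossing is $x_{i-1}$ or $x_i$, and no bare rail starts there. If both rails of $D_i$ are bare, the arc is a $2$-arc other than a spike, so it is open.

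(2) The piece opposite to $P$ at $x_i$ is an ear with ends $v_i,v_{i+1}$, and both its neighbours are spikes.

(3) By Lemma \ref{spikes} we have $\ell\ge5$. Let $i=0$, as in Figure \ref{fig}. Let $R$ be the $4$-cell behind $D_0$, let $z$ and $z'$ be the crossings on $r_0^+$ and $r_0^-$, and let $c$ be the edge containing the segment $zz'$. Let $C$ be the piece opposite to $P$ at $x_0$. It is an arc beginning with $v_1,x_0,z$, and $R$ is behind its door $D$ on $x_0z$.

If $C$ is open, it sends at least $1$ to $R$, which passes this to $P$.

Suppose that $C$ is closed but is not a spike. Then $C$ continues from $z$ to a third crossing of $c$, so the segment of $c$ beyond $z'$ is outer. Let $C'$ be the piece behind the door of $R$ on $x_{-1}z'$. It contains this outer segment, and also the first segment of $r_{-1}^+$, which is inner. Thus $C'$ is an arc other than a spike, and $D$ leads to $C'$. Moreover, $C$ is not a weak kite, because the segment $zv_0$ is outer. So $C$ sends $1$ to $R$, which passes this to $P$.

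Finally, if $C$ is a spike, then the piece opposite to $R$ at $z$ is an ear with ends $v_0,v_1$. It is free, and its neighbours are $C$ and the spike to which $D_0$ leads. So it is special and serves $D_0$.
\end{proof}

Call a cell \emph{deficient} if its charge is negative after the first round.

\begin{lemma}\label{deficient}
Every deficient cell $P$ is of one of the following types.

\emph{Type I.} It is a $5$-cell that can be labelled so that $D_0$ is long, $D_1,D_2,D_3$ are short, and $D_4$ is inactive. The piece opposite to $P$ at $x_0$ is a spike and is a neighbour of a special ear that serves $D_0$.

\emph{Type II.} It is a $5$-cell or a $7$-cell, and two of its doors are served by special ears.

In both cases, the charge of $P$ is at least $-1$ even without what it receives by \emph{(R2)} and \emph{(R4)}.
\end{lemma}
\begin{proof}
Let $P$ be a deficient $\ell$-cell. A $4$-cell passes on only what it has received. Any other cell sends $1$ for each active door and nothing else. Hence $\ell\le7$ and $\ell\ne4$, and Lemma \ref{cells}(4) gives $\ell\ne6$.

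\textbf{Case 1:} $\ell=3$.

No door is active, by Lemma \ref{spikes}. A door with two bare rails would bring in $2$, so there is no such door. Each $e_i$ contains a bare rail by Lemma \ref{cells}(1), and therefore each door has one. If both rails $r_i^+,r_{i+1}^-$ starting at $x_i$ were crossed, then both $r_{i+2}^-$ and $r_{i-1}^+=r_{i+2}^+$ would be bare. So a bare rail starts at each $x_i$. By Lemma \ref{gains}(1), $P$ receives at least $3$, a contradiction.

\textbf{Case 2:} $\ell=7$.

All seven doors are active, the charge after (R1) is $-1$, and $P$ receives less than $1$. By Lemma \ref{gains}(2), the apexes of any two consecutive short doors are adjacent. By Lemma \ref{cells}(2), no three consecutive doors are short. Lemma \ref{cells}(1) now shows that every maximal run of short doors has length two and every maximal run of long doors has length one or two. So we may assume that the long doors are $D_0,D_1,D_4$.

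The vertex $v_3$ is a common neighbour of $v_1,v_2$, and $v_5$ is a common neighbour of $v_6,v_0$. The rails $r_0^+$ and $r_1^-$ are crossed. Hence Lemma \ref{gains}(3) applies to $D_1,D_2$, and its reflection applies to $D_0,D_6$. It follows that $P$ is of Type II.

\textbf{Case 3:} $\ell=5$ and no door is long.

Here $P$ starts with charge $2$ and has $a\ge3$ short doors. We claim that at least $a-2$ pairs of consecutive short doors have nonadjacent apexes. If $a=5$, all five pairs do, by Lemma \ref{cells}(3). If the short doors are $D_0,D_1,D_2,D_3$, the same lemma applies to $D_0,D_1$ and to $D_2,D_3$. If $a=3$, we may assume that the short doors are $D_0,D_1,D_2$ or $D_0,D_1,D_3$, and we use Lemma \ref{cells}(2) or (3). By Lemma \ref{gains}(2), $P$ receives at least $a-2$, a contradiction.

\textbf{Case 4:} $\ell=5$ and some door, say $D_0$, is long.

By Lemma \ref{cells}(1), the rails $r_2^-$ and $r_3^+$ are bare. So each of $D_2,D_3$ is short or inactive. We first show that both are short.

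If both are inactive, then $P$ sends at most $3$ and receives at least $\frac12+\frac12$, a contradiction. Suppose that exactly one is inactive, say $D_3$. The bare rails $r_2^+$ and $r_3^+$ start at its ends, so $P$ receives at least $1$ through $D_3$. Hence the other four doors are all active. If $D_1$ is short, then $P$ receives another $1$ at $x_1$, by Lemmas \ref{cells}(3) and \ref{gains}(2). If $D_1$ is long, then $r_3^-$ is bare as well, and $P$ receives $2$ through $D_3$. Either way $P$ is not deficient. We have proved, for every $i$:
\begin{equation}\label{opp}
\text{if $D_i$ is long, then $D_{i+2}$ and $D_{i+3}$ are short.}
\end{equation}
By Lemmas \ref{cells}(3) and \ref{gains}(2), $P$ receives $1$ at $x_2$. So it has at least four active doors.

Suppose that it has exactly four, say $D_0,D_1,D_2,D_3$. Then $D_1$ is short by \eqref{opp}. The transfers counted so far leave $2-4+1=-1$, so all other receipts total less than $1$. If $r_4^+$ were bare, bare rails would start at both ends of $D_4$, and $P$ would receive at least $1$ through $D_4$. So $r_4^+$ is crossed. By Lemma \ref{cells}(3), $v_0$ and $v_1$ are not adjacent. Lemma \ref{gains}(3) shows that $P$ is of Type I.

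Suppose that all five doors are active. By Lemma \ref{cells}(3), no two consecutive apexes are adjacent. If only $D_0$ were long, $P$ would receive $1$ at each of $x_1,x_2,x_3$ and would not be deficient. By \eqref{opp}, we may therefore assume that $D_0,D_1$ are long and the other doors are short. Then $P$ receives $1$ at $x_2$ and at $x_3$, which leaves $2-5+2=-1$. As in Case 2, Lemma \ref{gains}(3) applies to $D_1,D_2$ and its reflection applies to $D_0,D_4$. So $P$ is of Type II.
\end{proof}

\section{Proof of Theorem \ref{three}}

\begin{proof}
After the first round we apply two more rules, in this order.
\begin{itemize}
\item[(R5)] Each special ear divides its charge $1$ equally among those of the two doors it serves that belong to deficient cells, if there are any. The shares go to these cells.
\item[(R6)] Each cell of Type I that is still negative takes $\frac12$ from the piece behind its inactive door.
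\end{itemize}
By Lemmas \ref{arcs} and \ref{deficient}, the only pieces that can be negative after (R5) are cells of Type I, and their charge is at least $-\frac12$. So every piece that sends nothing in (R6) ends with nonnegative charge. We show that the same holds for a piece $A$ that does send charge in (R6).

Let $P$ be a cell that takes charge from $A$, labelled as in Type I, so that $A$ is behind $D_4$. If $A$ were an arc, then $P$ would have received at least $\frac12$ by (R2) and at least $\frac12$ by (R5), and it would no longer be negative. Thus $A$ is a cell.

Use the notation of Figure \ref{fig}, where now $x_{-1}=x_4$ and $C$ is a spike. The special ear next to $C$ that serves $D_0$ did not give all its charge to $P$. Hence the door of $C$ leads to a deficient cell $P'$. On the way it passes $R$, and by Lemma \ref{cells}(1), applied to $P'$, it passes no other $4$-cell. So $P'$ is in the position $C'$ of the figure, and the angles at $x_4$ belong to $P,R,P',A$ in cyclic order. In particular, the cells $P$ and $P'$ are behind the two doors of $A$ at this angle.

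Follow the two edges through $x_4$ from this angle, starting along the boundary of $A$, to their ends. The edge $e_4$ ends at $v_3$, and $e_0$ ends at some vertex $y$. Since $e_2$ joins $v_1$ to $v_3$ and $e_0$ joins $v_1$ to $y$,
\begin{equation}\label{ends}
v_3\text{ and }y\text{ are not adjacent.}
\end{equation}
Let $A$ be an $\ell$-cell. In (R6) it sends at most $\frac12$ through each door, and only through doors with a $5$-cell behind them. Such doors are inactive.

\textbf{Case 1:} $\ell\ge7$.

In total $A$ sends at most $1$ per door, and at most $\frac12$ for each of the two doors facing $P$ and $P'$. Its final charge is at least $2\ell-8-(\ell-1)\ge0$.

\textbf{Case 2:} $\ell=4$.

Each rail of the door $D_4$ of $P$ contains a crossing of $A$, and no other crossing by Lemma \ref{cells}(1). So the piece on the side of $A$ opposite to $P$ is a $2$-arc. It is open because $D_4$ is inactive, and its door leads to $P$. Hence it sends $2$ to $A$ by (R2).

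A cell that receives this charge by (R4) has a spike on the opposite side of $A$, so it can only be $P'$. But then $P'$ would have charge at least $-1+2$ after the first round, by Lemma \ref{deficient}, whereas it is deficient. So $A$ keeps at least $2$, which covers what it sends in (R6).

\textbf{Case 3:} $\ell\in\{3,5,6\}$.

We now apply the notation $x_i,e_i,D_i,r_i^{\pm}$ to $A$, choosing it so that $P$ and $P'$ are behind $D_0$ and $D_1$. All four rails of these doors are crossed. By Lemma \ref{cells}(1),
\[
r_2^-,\quad r_3^-,\quad r_{-2}^+,\quad r_{-1}^+\quad\text{are bare.}
\]
This excludes $\ell=3$, where $r_3^-=r_0^-$. For $\ell\in\{5,6\}$, every door other than $D_0,D_1$ has a bare rail, and so has an arc behind it. Thus $A$ sends at most $1$ in (R6).

Let $\ell=6$. If at most three doors are active, the final charge is at least $4-3-1=0$. Otherwise $D_2,D_3,D_4,D_5$ are short. By Lemmas \ref{cells}(2) and \ref{gains}(2), $A$ then receives at least $1$, and its final charge is at least $4-4+1-1=0$.

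Let $\ell=5$. The rails $r_2^-$ and $r_4^+$ end at the two vertices in \eqref{ends}. If $D_2$ and $D_4$ were both active, then $e_3$ would join these vertices. By symmetry we may assume that $D_4$ is inactive. The bare rails $r_3^+$ and $r_4^+$ start at its ends, so $A$ receives at least $1$ through $D_4$ by Lemma \ref{gains}(1). At most two doors are active, and the final charge is at least $2-2+1-1=0$.

Every piece now has nonnegative charge, and the total has not changed. Lemma \ref{weights} with $\alpha=\frac12$ gives $e(G)\le4(n-2)$.
\end{proof}

\section{Proof of Theorem \ref{two}}

\begin{proof}
Assume that the drawing is $2$-plane. Take $\alpha=\frac47$ in Lemma \ref{weights} and multiply the weights by $7$. They become $7\ell-28$ for an $\ell$-cell, $7b-18$ for a closed $b$-arc, and $7b-8$ for an open $b$-arc, with an extra $4$ for a free ear.

Form a graph on the edges of $G$ by joining two edges when they cross, and call its components with at least two members \emph{blocks}. Every block is a path or a cycle. All crossings of a piece belong to one block, so it suffices to show that the pieces of each block have total weight $W\ge0$.

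Consider a block with $h$ edges and $X$ crossings. Suppose that it has $c$ cells, $a$ ears of which $f$ are free, and $j$ open arcs other than ears. The block has $2h$ outer segments, and each arc uses two of their $4h$ sides, so there are $2h$ arcs. Since there are $4X$ angles,
\begin{equation}\label{W}
W=28(X-c)-36h+10(a+j)+4f.
\end{equation}

\textbf{Case 1:} the block is a path.

Here $X=h-1$. The inner segments contain no cycle, so $c=0$. If $h=2$, then $a=4$, and of any two neighbouring ears one is free. So $f\ge2$ and $W\ge4$.

Let $h\ge3$. At the first and at the last crossing there are two neighbouring ears, one of which is free. Every other crossing has one ear. Hence $a=h+1$ and $f\ge2$, and \eqref{W} becomes
\[W=2h-18+10j+4f.\]
This is nonnegative if $h\ge5$ or $j\ge1$. So let $j=0$. If $h=3$, both sides of the only inner segment belong to spikes, contrary to Lemma \ref{spikes}. If $h=4$, the angle between the two inner segments belongs to a kite with spikes behind both doors. The vertex of the kite is adjacent to both apexes, so the ear at the middle crossing is also free. Then $f\ge3$ and $W\ge2$.

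\textbf{Case 2:} the block is a cycle.

Here $X=a=h$, and \eqref{W} becomes
\[W=2h-28c+10j+4f.\]
We may assume that $c\ge1$. The inner segments form a single cycle, and each crossing has just one angle between two inner segments. So $c=1$, and the cell is an $h$-cell all of whose rails are bare. A $2$-arc is behind each of its doors, so at least $h-j$ doors are short.

If $D_i$ is short, the ears at $x_{i-1}$ and $x_i$ run from $v_i$ to the two ends of $e_i$, so one of them is free. Each ear is considered for at most two doors. Therefore $f\ge(h-j)/2$ and
\[W\ge4(h+2j-7).\]
By Lemma \ref{spikes}, we have $j\ge3$ if $h=3$, and $j\ge2$ if $h=4$. By Lemma \ref{cells}(4), we have $j\ge1$ if $h=6$. So $W\ge0$ except possibly when $h=5$ and $j=0$. In that case all five ears are free by Lemma \ref{cells}(3), and $W=10-28+20=2$.

The total weight is nonnegative, so Lemma \ref{weights} gives $e(G)\le\frac72(n-2)$.
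\end{proof}

\end{document}
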